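\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.75cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\mcm}{\mathcal{M}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mck}{\mathcal{K}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mcr}{\mathcal{R}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title{Coron's problem for Pucci's extremal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fully nonlinear Lane-Emden problem
\[-\mcm^\pm_{\lambda,\Lambda}(D^2u)=u^p,\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\pa\Omega,\]
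where $\Omega\subset\R^N$, $N\ge3$ and $\lambda<\Lambda<(N-1)\lambda$. In a ball it has no solution once $p$ reaches the critical exponent $p^*$ of Felmer and Quaas. We prove that a small hole of any shape restores solvability, in every smooth bounded domain, for $p=p^*$ and for slightly larger exponents, and we find the rate at which our solutions concentrate. For a round hole we obtain solutions for all $p\ge p^*$ outside a discrete set. Thus the theorems of Coron and of del Pino and Wei survive the loss of the variational structure. This answers, for small holes, a question of Galise, Leoni and Pacella.
\end{abstract}
\maketitle

\section{Introduction}
Let $N\ge3$, $p>1$, and let $\Omega\subset\R^N$ be a smooth bounded domain. Whether the problem
\begin{equation}\label{LE}
-\Delta u=u^p,\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\pa\Omega
\end{equation}
has a solution depends on the position of $p$ relative to $p_S:=\frac{N+2}{N-2}$. Below $p_S$ it always does. From $p_S$ on, the shape of $\Omega$ decides: star-shaped domains carry no solution, while a hole can create one. The usual explanation of this effect rests on the energy functional of \eqref{LE}.

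Our subject is the problem
\begin{equation}\label{main}
-F(D^2u)=u^p,\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\pa\Omega,
\end{equation}
which has no such functional. Here $F$ is one of Pucci's extremal operators $\mcm^\pm$ with ellipticity constants $0<\lambda<\Lambda$. In terms of the positive and negative parts of a symmetric matrix $S$,
\[F(S)=a\tr S^+-b\tr S^-,\qquad (a,b)=\begin{cases}(\Lambda,\lambda)&\text{if }F=\mcm^+,\\(\lambda,\Lambda)&\text{if }F=\mcm^-.\end{cases}\]
We work under the assumption
\begin{equation}\label{H}
\Lambda<(N-1)\lambda,
\end{equation}
which makes the following three numbers positive:
\[\alpha=\frac ba(N-1)-1,\qquad \beta=\frac ab(N-1)-1,\qquad \nu=\frac{N\beta}{\beta+2}.\]
The functions $|x|^{-\alpha}$ and $-|x|^{-\beta}$ are the two fundamental solutions of $F$.

In the whole space, Cutr\`i and Leoni \cite{CL} showed that positive supersolutions exist exactly when $p>\frac{\alpha+2}{\alpha}$. Felmer and Quaas \cite{FQ} then discovered a larger exponent $p^*=p^*(F)$, for which no formula is known, such that positive radial entire solutions exist if and only if $p\ge p^*$. At $p=p^*$ the radial solution $U$ with $U(0)=1$ decays like $|x|^{-\alpha}$, and it takes the place of the Aubin-Talenti bubble. Maia et al.\ \cite{MNP} gave another proof by dynamical systems methods.

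In general bounded domains, Quaas and Sirakov \cite{QS} solved \eqref{main} for $p\le\frac{\alpha+2}{\alpha}$. In a ball all solutions are radial by Da Lio and Sirakov \cite{DS}, so \eqref{main} is solvable there if and only if $p<p^*$. Birindelli et al.\ \cite{BGLP} described the concentration of these solutions as $p\uparrow p^*$. Galise, Leoni and Pacella \cite[Introduction]{GLP} asked whether the existence results for \eqref{LE} in domains with holes have counterparts for \eqref{main} beyond the critical exponents. They observed that, without a variational structure, there is no evident reason for a hole to matter, and they settled the case of an annulus for every $p>1$ by ODE arguments. Radial solutions outside a ball were classified by Galise et al.\ \cite{GIL}.

We have found in the literature no existence result for \eqref{main} with $p\ge p^*$ in a domain without radial symmetry. The two theorems below give an affirmative answer to the above question in any domain with a small hole. The first one concerns smooth domains such that
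\begin{equation}\label{dom}
\{M\ep\le|x|\le1\}\subset\Omega\subset\{\ep<|x|<M\}.
\end{equation}
Up to a dilation, this class contains $\Omega_0\setminus\ep\overline O$ for any smooth bounded domains $\Omega_0$ and $O$ containing the origin, with $\R^N\setminus\overline O$ connected.

\begin{theorem}\label{thm1}
Assume \eqref{H} and let $M>1$. There are $\ep_0>0$, $p_0>p^*$ and $C>1$ such that \eqref{main} has a solution $u\in C^2(\Omega)\cap C(\overline\Omega)$ whenever $p\in[p^*,p_0]$ and $\Omega$ is a smooth domain satisfying \eqref{dom} with $\ep<\ep_0$. Moreover, there is $\mu>0$ with
\begin{equation}\label{rate}
C^{-1}(\mu^\alpha+p-p^*)\le(\ep/\mu)^\nu\le C(\mu^\alpha+p-p^*)
\end{equation}
such that $\mu^{\frac2{p-1}}u(\mu x)$ is bounded by $CU(x)$ and converges to $U$ in $C^2_{\rm loc}(\R^N\setminus\{0\})$ as $(\ep,p)\to(0,p^*)$. For $p=p^*$, the scale $\mu$ is therefore comparable to $\ep^{\nu/(\nu+\alpha)}$.
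\end{theorem}

\begin{theorem}\label{thm2}
Assume \eqref{H}. There is a set $\mcr\subset(p^*,\infty)$, depending only on $F$ and $N$ and having finitely many points in each bounded interval, with the following property. If $p\in[p^*,\infty)\setminus\mcr$ and $\Omega_0$ is a smooth bounded domain containing the origin, then \eqref{main} has a solution in $\Omega=\Omega_0\setminus\overline{B(0,\ep)}$ for all small $\ep>0$.
\end{theorem}

\begin{cor}\label{cor}
Assume \eqref{H}.

\noindent\textup{(a)} Let $\Omega$ be any smooth exterior domain. If $p>p^*$ is close enough to $p^*$, then \eqref{main} has a solution comparable to $|x|^{-\alpha}$ at infinity.

\noindent\textup{(b)} If $\Lambda<(N-2)\lambda$ and $p\in[p^*,\infty)\setminus\mcr$, then \eqref{main} has a solution in some smooth bounded domain diffeomorphic to a ball.
\end{cor}

\begin{remark}
Some comments are in order.

\medskip\noindent(1) The exponent $\frac{\nu}{\nu+\alpha}$ reduces to the classical value $\frac12$ when $\lambda=\Lambda$. It is larger than $\frac12$ for $\mcm^+$ and smaller for $\mcm^-$. Three fundamental solutions enter it. Next to the hole, the correction to the bubble behaves like $-|x|^{-\beta}$. Farther out, the concavity of $U$ turns $F$ into a multiple of the Laplacian, and the correction becomes Newtonian. The outer boundary is felt through the tail $|x|^{-\alpha}$ of $U$.

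\medskip\noindent(2) A domain with $k$ small holes satisfies \eqref{dom} around each of them, after a translation and a dilation. Hence it carries at least $k$ solutions for $p=p^*$, one concentrating at each hole.

\medskip\noindent(3) For $\mcm^+$, assumption \eqref{H} is precisely the condition $\alpha>0$ under which $p^*$ is defined. For $\mcm^-$ it is a real restriction. It says that $\beta>0$, and if $\beta<0$ even a single point supports the Dirichlet condition, so a small hole is no longer a small perturbation. We do not treat $\mcm^-$ with $\beta\le0$, the exponents in $\mcr$, or general domains with nontrivial homology.
\end{remark}

Let us recall the semilinear theory. Kazdan and Warner \cite{KW} noticed that \eqref{LE} is solvable in an annulus for all $p$. Coron \cite{Co} obtained a solution for $p=p_S$ in domains with a small hole, and Bahri and Coron \cite{BC} replaced the hole by a homological condition. Concentration at shrinking holes was studied by Rey \cite{Re}, Lewandowski \cite{Le}, Li et al.\ \cite{LYY} and Ge et al.\ \cite{GMP}. For large $p$, topology alone is not sufficient, as Passaseo \cite{Pa} showed. Nevertheless, del Pino and Wei \cite{dPW} solved \eqref{LE} in domains with a small round hole for all $p>p_S$ outside a sequence. The Laplacian cases of Corollary \ref{cor} go back to D\'avila et al.\ \cite{DPMW} for exterior domains, and to Dancer \cite{Da} and Ding \cite{Di} for contractible domains and $p=p_S$.

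\medskip\noindent\textbf{Structure of the paper and ideas of the proof.}
We keep the outline of the Lyapunov-Schmidt method for shrinking holes, with the parameters chosen as in \cite{GMP}. For Theorem \ref{thm2} we follow \cite{dPW} in perturbing the radial exterior solution and in discarding resonant exponents by analyticity. The new difficulties are that there is no reduced energy, that $U$ is not explicit, and that $F$ is only Lipschitz continuous and cannot be linearized near the hole.

Section \ref{sec pre} introduces the limit profiles and their linearized operator, which is symmetric with respect to a discontinuous weight. In Section \ref{sec app} we build nonlinear barriers around the hole. In Section \ref{sec est} we use them to determine the signs of the Lagrange multipliers, for which two-sided bounds are enough. In Section \ref{sec red} we set up a Leray-Schauder degree and show, by Borsuk's theorem, that the limit profiles have odd index. This replaces the contraction argument. The main results are proved in Section \ref{sec comp}, and Appendix \ref{sec ode} contains the ODE analysis.

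\medskip\noindent\textbf{Notations.}

\noindent- We write $r=|x|$, $\jx=(1+|x|^2)^{1/2}$, $B_R=B(0,R)$ and $\kappa=\frac2{p-1}$.

\noindent- $\chi$ is a smooth nonincreasing function with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$.

\noindent- $C$ denotes a positive constant which may change at each occurrence.

\noindent- Assumption \eqref{H} is in force throughout.

\section{Preliminaries}\label{sec pre}
\subsection{Functional setting}
Solutions in a domain $D$ are taken in $W^{2,N}_{\rm loc}(D)\cap C(\overline D)$. Since $F$ is convex or concave, the following facts hold \cite{CC,CCKS}. In a smooth bounded domain, the Dirichlet problem with bounded measurable right-hand side has a unique solution. It obeys interior $W^{2,q}$ estimates for $q<\infty$, and interior $C^{2,\gamma}$ estimates for some $\gamma>0$ if the right-hand side is H\"older continuous. Because
\[-\mcm^+(-S')\le F(S+S')-F(S)\le\mcm^+(S'),\]
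the difference of two solutions satisfies a linear uniformly elliptic equation with measurable coefficients. The Alexandrov-Bakelman-Pucci (ABP) estimate, the strong maximum principle and the Krylov-Safonov H\"older estimates apply to it.

Fix $\delta>0$ with $\Lambda(1+\delta)<\lambda(N-1)$ and $2+\delta<\alpha(p^*-1)$. Then
\begin{equation}\label{super}
\mcm^+(D^2\jx^{-\delta})\le-C^{-1}\jx^{-2-\delta},\qquad \mcm^+(D^2|x|^{-\delta})\le0\quad(x\ne0).
\end{equation}
Put $\|f\|_*=\sup\jx^{2+\delta}|f|$. Let $D$ be a smooth bounded domain, $\R^N$, or $\R^N\setminus\overline B_1$. If $\|f\|_*<\infty$, we denote by $T_Df$ the solution of $-F(D^2u)=f$ in $D$ which vanishes on $\pa D$ and at infinity, extended by zero to $\R^N$. For unbounded $D$ it is obtained by exhaustion. In all cases \eqref{super} gives
\begin{equation}\label{Tbound}
|T_Df|\le C\|f\|_*\jx^{-\delta}
\end{equation}
with $C$ independent of $D$. We write $T_D^+$ for the operator associated with $\mcm^+$, and $T^+=T^+_{\R^N}$.

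\begin{lemma}\label{lem T}
\textup{(a)} $|T_Df-T_Dg|\le T_D^+|f-g|\le T^+|f-g|$.

\noindent\textup{(b)} If $\|f_n\|_*\le C$ and $f_n\to0$ locally in measure, then $T^+f_n\to0$ uniformly.

\noindent\textup{(c)} Let $D\subset D'$, $\tau\notin\overline D$, $\rho\ge0$ and $D'\setminus D\subset\{|x-\tau|\le\rho\}\cup\{|x|\ge R\}$. Then, for $x\neq\tau$,
\[|T_Df-T_{D'}f|\le C\|f\|_*\left(R^{-\delta}+\rho^\delta|x-\tau|^{-\delta}\right).\]
\end{lemma}
\begin{proof}
Part (a) is the comparison principle. For (b), estimate \eqref{Tbound} and the ABP estimate in $B_R$ give $\sup|T^+f_n|\le CR^{-\delta}+CR\|f_n\|_{L^N(B_R)}$. The inequality in (c) holds outside $D$ by \eqref{Tbound}, and then in $D$ by \eqref{super} and comparison.
\end{proof}

\subsection{Limit problems}
\begin{proposition}[\cite{FQ}, \cite{GIL}]
For $p=p^*$, the equation $-F(D^2u)=u^p$ has a positive radial solution $U$ in $\R^N$ with $U(0)=1$. For every $p>p^*$, it has a positive radial solution $V_p$ in $\R^N\setminus\overline B_1$ vanishing on $\pa B_1$. These solutions can be chosen so that $r^\alpha U$ and $r^\alpha V_p$ have finite positive limits as $r\to\infty$.
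\end{proposition}

To treat both profiles at once, let $(Q,D_\infty)$ stand for $(U,\R^N)$ or $(V_p,\R^N\setminus\overline B_1)$. In the rest of this section, $p$ is the exponent belonging to $Q$. Set $c_Q=\lim r^\alpha Q$. Interior estimates for $R^\alpha Q(Rx)$ yield
\begin{equation}\label{decay}
r^{\alpha+1}Q'\to-\alpha c_Q,\qquad r^{\alpha+2}Q''\to\alpha(\alpha+1)c_Q\qquad\text{as }r\to\infty.
\end{equation}
The radial equation shows that $Q''$ is locally Lipschitz. The next lemma is proved in Appendix \ref{sec ode}.

\begin{lemma}\label{lem shape}
The function $Q'$ has exactly one zero $r_1$, with $r_1=0$ if $Q=U$. The function $Q''$ has exactly one zero $r_2>r_1$. It is negative before $r_2$ and positive afterwards. The quotient $-rQ'/Q$ increases strictly from $0$ to $\alpha$ on $(r_1,\infty)$.
\end{lemma}

\subsection{The linearized operator}
The function $F$ is smooth near invertible matrices, and $D^2Q$ is invertible off at most two spheres. So the operator $L=DF(D^2Q):D^2$ is defined almost everywhere. In polar coordinates $(r,\theta)$,
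\[L=\sigma\,\pa_r^2+\tilde\sigma\Big(\frac{N-1}r\pa_r+\frac1{r^2}\Delta_\theta\Big),\qquad
\sigma=\begin{cases}b&(r<r_2),\\a&(r>r_2),\end{cases}\qquad
\tilde\sigma=\begin{cases}a&(r<r_1),\\b&(r>r_1).\end{cases}\]
Let $P>0$ solve $rP'=(N-1)(\tilde\sigma/\sigma)P$ with $P=r^{N-1}$ on $(r_1,r_2)$. Then $P$ is a multiple of $r^{\alpha+1}$ for $r>r_2$, and
\[\frac P\sigma Lv=\pa_r(P\pa_rv)+\frac{P\tilde\sigma}{\sigma r^2}\Delta_\theta v.\]
Thus $L$ is symmetric with respect to the measure $dm=\sigma^{-1}P\,dr\,d\theta$. We say that a continuous function $w$ solves $Lw=g$ \emph{weakly} in an open set $G$ if $\int wL\zeta\,dm=\int g\zeta\,dm$ for all $\zeta\in C^{1,1}_c(G)$. We put
\[\mcl=L+pQ^{p-1},\qquad Z_0=rQ'+\kappa Q,\qquad Z_j=\pa_{x_j}Q\quad(1\le j\le N).\]
Differentiating the radial equation gives $\mcl Z_j=0$ for $0\le j\le N$. The following nondegeneracy result, which defines $\mcr$, is also proved in Appendix \ref{sec ode}.

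\begin{lemma}\label{lem nondeg}
There is a set $\mcr\subset(p^*,\infty)$, finite in each bounded interval, for which the following holds. Let $w\in C(\overline{D_\infty})$ solve $\mcl w=0$ weakly in $D_\infty$ and vanish on $\pa D_\infty$ and at infinity. If $Q=U$, then $w\in\operatorname{span}\{Z_0,\dots,Z_N\}$. If $Q=V_p$ and $p\notin\mcr$, then $w=0$.
\end{lemma}

Although $F$ is not differentiable, $L$ does govern difference quotients.

\begin{lemma}\label{lem lin}
Let $G=D_\infty$, or let $Q=U$ and $G=\R^N\setminus\{\tau\}$ with $|\tau|<r_2$. Suppose that $u_n\to Q$ in $C^2_{\rm loc}(G)$, that $t_n>0$, and that
\[w_n=\frac{u_n-Q}{t_n},\qquad g_n=\frac{F(D^2u_n)-F(D^2Q)}{t_n}\]
are locally uniformly bounded in $G$. Then a subsequence of $w_n$ converges locally uniformly to some $w$. If moreover $g_n\to g$ almost everywhere, then $Lw=g$ weakly in $G$.
\end{lemma}
\begin{proof}
We have $A_n:D^2w_n=g_n$ with $\lambda I\le A_n\le\Lambda I$, and we may choose $A_n$ so that $A_n\to A:=DF(D^2Q)$ wherever $D^2Q$ is invertible. The Krylov-Safonov estimate gives the convergence of $w_n$.

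Let $\mathcal A\Subset G$ be an annulus centered at the origin. Approximate $w|_{\pa\mathcal A}$ uniformly, and $g$ in $L^N(\mathcal A)$, by finite sums of spherical harmonics with bounded radial coefficients. For such data $(w^k,g^k)$, separation of variables gives $v^k\in W^{2,\infty}(\mathcal A)$ with $Lv^k=g^k$ in $\mathcal A$ and $v^k=w^k$ on $\pa\mathcal A$. Now
\[A_n:D^2(w_n-v^k)=g_n-g^k+(A-A_n):D^2v^k.\]
Applying the ABP estimate and letting $n\to\infty$, we get
\[\sup_{\mathcal A}|w-v^k|\le\sup_{\pa\mathcal A}|w-w^k|+C\|g-g^k\|_{L^N(\mathcal A)}.\]
Hence $v^k\to w$ uniformly, and $Lw=g$ weakly in $\mathcal A$. If $Q=V_p$, such annuli cover $G$. If $Q=U$, they cover it together with $G\cap B_{r_2}$. On compact subsets of the latter set, $D^2u_n$ is negative definite for large $n$, so the equation reads $b\Delta w_n=g_n$ and passes to the limit. A partition of unity finishes the proof.
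\end{proof}

\begin{lemma}\label{lem solv}
Let $Q=U$, $|\tau|<r_2$ and $\|f\|_*<\infty$. Suppose that $-\mcl w=f$ weakly in $\R^N\setminus\{\tau\}$ and $|w|\le C(1+|x-\tau|^{2-N})$. Then $\mathfrak m=-\lim_{x\to\tau}|x-\tau|^{N-2}w$ exists, and
\begin{equation}\label{solv}
\int fZ_j\,dm=\gamma_1\mathfrak m Z_j(\tau)-\gamma_2\mathfrak h\,\delta_{j0}\qquad(0\le j\le N).
\end{equation}
Here $\gamma_1,\gamma_2>0$ depend only on $U$, and $\mathfrak h$ lies between the lower and upper limits of $-w$ at infinity. If $w$ is bounded, it extends to a weak solution in $\R^N$.
\end{lemma}
\begin{proof}
Put $s=|x-\tau|$. Near $\tau$ we have $L=b\Delta$, $dm=b^{-1}dx$, and $\Delta w=O(s^{2-N})$ for $s>0$. The Newtonian potential of this right-hand side, restricted to a small ball, is $o(s^{2-N})$. Removing it from $w$ leaves a harmonic function of size $O(s^{2-N})$ in a punctured ball, which must be $-\mathfrak ms^{2-N}$ plus a regular one. Therefore, with $\gamma_1=(N-2)|\mathbb S^{N-1}|$,
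\begin{equation}\label{green}
\int w\,\mcl\zeta\,dm=\gamma_1\mathfrak m\zeta(\tau)-\int f\zeta\,dm\qquad\text{for }\zeta\in C^{1,1}_c(\R^N).
\end{equation}
This proves the last assertion too.

For $j\ge1$ take $\zeta=\chi(r/R)Z_j$. Then $\mcl\zeta=O(R^{-\alpha-3})$ is supported in a set of $m$-measure $O(R^{\alpha+2})$, and \eqref{solv} follows as $R\to\infty$. For $j=0$ take $\zeta=-\int_r^\infty\chi(t/R)Z_0'(t)\,dt$. Then $|\zeta|\le C\jx^{-\alpha}$, $\zeta\to Z_0$, and
\[\mcl\zeta=aR^{-1}\chi'(r/R)Z_0'+pU^{p-1}\big(\zeta-\chi(r/R)Z_0\big).\]
The last term is $O(R^{-\alpha}\jx^{-2-\delta})$ and is supported in $\overline B_{2R}$, so its contribution to \eqref{green} tends to zero. By \eqref{decay} and $\alpha>\kappa$, the limit $\gamma_2=|\mathbb S^{N-1}|\lim PZ_0'$ is positive. The first term thus contributes $\gamma_2$ times a weighted average of $-w$ over $B_{2R}\setminus B_R$, up to $o(1)$.
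\end{proof}

Finally, $\mcl U=(p^*-1)U^{p^*}$, so integration by parts gives $\int U^{p^*}Z_0\,dm=0$. By Lemma \ref{lem shape}, $Z_0$ changes sign only once, from positive to negative, at some radius $\bar r$. Consequently
\begin{equation}\label{J}
\gamma_3:=\int U^{p^*}(\log U)Z_0\,dm=\int U^{p^*}\big(\log U-\log U(\bar r)\big)Z_0\,dm>0.
\end{equation}

\section{Approximation of the solution}\label{sec app}
\subsection{Admissible set of parameters}
For either profile, fix a multiple $\overline Q$ of $\jx^{-\alpha}$ with $\overline Q\ge2Q$, and truncate the nonlinearity by setting
\[g_p(u)=\big(\min\{u^+,\overline Q\}\big)^p.\]
Until the end of Section \ref{sec est} we take $Q=U$ and $p\in[p^*,p^*+1]$, while $\mcl$ and $Z_j$ refer to $(U,p^*)$. The function $g_p$ is nondecreasing in $u$, with Lipschitz constant at most $C_0\jx^{-2-\delta}$ for some fixed $C_0$.

Fix $\tau_0>0$ so small that $Z_0>0$ and $-k_2I\le D^2U\le-k_1I$ on $\overline B_{3\tau_0}$, with $0<k_1<k_2$. Given $\Omega$ as in \eqref{dom}, $\mu>0$ and $|\tau|\le\tau_0$, we put
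\[D_{\mu,\tau}=\mu^{-1}\Omega+\tau,\qquad\rho=\ep/\mu,\qquad s=|x-\tau|.\]
If $u$ solves \eqref{main} in $D_{\mu,\tau}$, then $\mu^{-\kappa}u(\mu^{-1}x+\tau)$ solves it in $\Omega$. Note that
\begin{equation}\label{Ddom}
\{M\rho\le s\le\mu^{-1}\}\subset D_{\mu,\tau}\subset\{\rho<s<M\mu^{-1}\}.
\end{equation}
Let $\bar\mu$ be the unique positive root of $(\ep/\bar\mu)^\nu=\bar\mu^\alpha+p-p^*$. The admissible set is
\[\mathcal P=[K^{-1}\bar\mu,K\bar\mu]\times\overline B_{\tau_0},\]
where $K>1$ will be chosen in Section \ref{sec comp}. On $\mathcal P$, relation \eqref{rate} holds with $C=K^{\nu+\alpha}$, and both $\mu$ and $\rho$ tend to zero as $(\ep,p)\to(0,p^*)$. The constants in the remainder of this section and in the next one do not depend on $K$.

\subsection{Barriers near the hole}
Write $\mathcal G(\Psi)=F(D^2U-D^2\Psi)-F(D^2U)$.

\begin{proposition}\label{prop bar}
There are $s_0\in(0,\tau_0)$ and $m_\pm>0$ such that, for small $\rho$, one can find nonnegative functions $\Psi^\pm(s)$ of class $C^2$ for $s>0$, vanishing for $s\ge2s_0$, with the following properties.

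\noindent\textup{(a)} $\mathcal G(\Psi^+)\ge C_0\Psi^+-C\rho^\nu$ and $\mathcal G(\Psi^-)\le C\rho^\nu$.

\noindent\textup{(b)} $\Psi^+\ge1$ for $s\le M\rho$, and $\Psi^-\le U$ for $s\ge\rho$.

\noindent\textup{(c)} As $\rho\to0$, $\rho^{-\nu}\Psi^\pm$ converges locally uniformly in $s>0$ to a function $\Gamma^\pm$, and $s^{N-2}\Gamma^\pm\to m_\pm$ as $s\to0$.

\noindent\textup{(d)} $\int\min\{\Psi^+,1\}\,dx\le C\rho^\nu$.
\end{proposition}
\begin{proof}
Let $\Psi=\Psi(s)$ and $y=-\Psi'/s$. The matrix $-D^2\Psi$ has the eigenvalue $y$ with multiplicity $N-1$ and the eigenvalue $(sy)'$. For $s\le2\tau_0$,
\[\mathcal G(\Psi)=b(sy'+Ny)+(a-b)\tr(D^2U-D^2\Psi)^+.\]
Where $(sy)'\le0$, the last trace lies between $(N-1)(y-k_2)^+$ and $(N-1)(y-k_1)^+$. Since $(a-b)(N-1)=b(\beta+2-N)$, we may label $k_1,k_2$ as $k_\pm$, according to the sign of $a-b$, so that at such points
\begin{equation}\label{G}
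sy'+k_+\Theta(y/k_+)\le b^{-1}\mathcal G(\Psi)\le sy'+k_-\Theta(y/k_-),
\end{equation}
where $\Theta(z)=Nz+(\beta+2-N)(z-1)^+$. Observe that $\Theta(z)\ge n_0z$ for $z\ge0$, with $n_0=\min\{N,\beta+2\}>2$. The equation $tz'=-\Theta(z)$ has the positive solution
\[z(t)=\frac N{\beta+2}\,t^{-\beta-2}+1-\frac N{\beta+2}\quad(t\le1),\qquad z(t)=t^{-N}\quad(t\ge1).\]
With a large constant $K_0$, we define $\ell_\pm=K_0^{\pm1}\rho^{\beta/(\beta+2)}$ and
\[y_+(s)=k_+z(se^{-s}/\ell_+),\qquad y_-(s)=k_-z(s/\ell_-),\qquad\Psi^\pm(s)=\int_s^\infty\chi(t/s_0)\,t\,y_\pm(t)\,dt.\]
Note that $\ell_\pm^N=K_0^{\pm N}\rho^\nu$.

We have $sy_-'=-k_-\Theta(y_-/k_-)$ and $sy_+'=-(1-s)k_+\Theta(y_+/k_+)$. Fix $n_1\in(2,n_0)$. If $s_0$ is small, then $sy_\pm'\le-n_1y_\pm$ for $s\le2s_0$. This implies $(sy_\pm)'\le0$ and $\Psi^+\le s^2y_+/(n_1-2)$ there. So for $s\le s_0$, \eqref{G} gives $\mathcal G(\Psi^-)\le0$ and
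\[\mathcal G(\Psi^+)\ge b\,s\,k_+\Theta(y_+/k_+)\ge2b\,s\,y_+\ge C_0\Psi^+,\]
after decreasing $s_0$ once more. For $s\ge s_0$ we have $\Psi^\pm+|D^2\Psi^\pm|\le C\rho^\nu$. This proves (a).

For $s\le\ell_\pm$, the function $\Psi^\pm$ is comparable to $\ell_\pm^{\beta+2}s^{-\beta}=K_0^{\pm(\beta+2)}(\rho/s)^\beta$, with constants independent of $K_0$. As $\Psi^\pm$ is nonincreasing and $M\rho\le\ell_\pm$ for small $\rho$, a large $K_0$ gives (b). Property (c), with $m_\pm=k_\pm K_0^{\pm N}/(N-2)$, follows from $z(t)=t^{-N}$ for $t\ge1$. Lastly, $\Psi^+\le C\rho^\nu s^{2-N}$ for $s\ge\ell_+$, and the ball $\{s\le\ell_+\}$ has volume $C\rho^\nu$. This gives (d).
\end{proof}

\section{Estimate for the multipliers}\label{sec est}
Let $W_j$ be the multiple of $\chi(r/\tau_0)Z_j$ for which $\int W_jZ_j\,dm=1$. By parity, $\int W_iZ_j\,dm=\delta_{ij}$. We write $c\cdot W=\sum_{j=0}^Nc_jW_j$ and $\Pi\phi=(\int\phi W_j\,dm)_{0\le j\le N}$. The projected problem for $(u,c)$ is
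\begin{equation}\label{proj}
u=T_D\big[g_p(u)+c\cdot W\big],\qquad\Pi(u-U)=0,\qquad D=D_{\mu,\tau}.
\end{equation}

\begin{proposition}\label{prop mult}
Let $\Omega_n$ satisfy \eqref{dom} with $\ep=\ep_n$. Suppose that $p^*\le p_n\to p^*$, $\mu_n\to0$, $\rho_n=\ep_n/\mu_n\to0$ and $\tau_n\to\tau$ in $\overline B_{\tau_0}$. Let $(u_n,c_n)$ solve the corresponding problems \eqref{proj}, with $u_n\to U$ in $L^1_{\rm loc}$ and $c_n\to0$. Put $\eta_n=\rho_n^\nu+\mu_n^\alpha+p_n-p^*$. Then, along a subsequence,
\[\eta_n^{-1}(\rho_n^\nu,\ \mu_n^\alpha,\ p_n-p^*)\to(d_1,d_2,d_3)\]
and
\begin{equation}\label{mult}
\eta_n^{-1}c_{n,j}\to A_1d_1Z_j(\tau)-(A_2d_2+A_3d_3)\delta_{j0}\qquad(0\le j\le N),
\end{equation}
where $A_1,A_2,A_3\in[C_1^{-1},C_1]$ and $C_1$ depends only on $F$, $N$ and $M$.
\end{proposition}
\begin{proof}
\emph{Step 1: two-sided bounds.} Let $D_n$ and $\Psi_n^\pm$ be the domains and the barriers. Set $\phi_n=u_n-U$ and
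\[t_n=\sup_{D_n}\max\{\phi_n,\,-\phi_n-\Psi_n^+,\,0\}+|c_n|+\eta_n.\]
In $D_n$ we have $F(D^2u_n)=F(D^2U)-f_n$, where $f_n=g_{p_n}(u_n)-U^{p^*}+c_n\cdot W$. The monotonicity and the Lipschitz bound of $g_{p_n}$ give
\[-h_n-C_0\Psi_n^+\le f_n\le h_n\ \text{ in }D_n,\qquad h_n:=C\jx^{-2-\delta}\big(\min\{|\phi_n|,t_n\}+|c_n|+\eta_n\big).\]
We take $C$ so large that $h_n$ also dominates, on the support of $\Psi_n^\pm$, the errors $C\rho_n^\nu$ in Proposition \ref{prop bar}(a). Let $v_n=T^+(2h_n)$, so that $0\le v_n\le Ct_n\jx^{-\delta}$. Then, in $D_n$,
\[\max\big\{F(D^2(U+v_n)),\,F(D^2(U-\Psi_n^-+v_n))\big\}\le F(D^2u_n)\le F(D^2(U-\Psi_n^+-v_n)).\]
On $\pa D_n$ we have $u_n=0$, while \eqref{Ddom} and Proposition \ref{prop bar}(b) give
\[\max\{\Psi_n^-,C^{-1}\mu_n^\alpha\}\le U\le\Psi_n^++C\mu_n^\alpha.\]
Three applications of the comparison principle yield
\begin{equation}\label{sand}
-v_n-\Psi_n^+-C\mu_n^\alpha\le\phi_n\le v_n-\max\{\Psi_n^-,C^{-1}\mu_n^\alpha\}\qquad\text{in }D_n.
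\end{equation}

\emph{Step 2: passage to the limit.} Along a subsequence, $c_n/t_n\to\bar c$ and $t_n^{-1}(\rho_n^\nu,\mu_n^\alpha,p_n-p^*)\to\bar d$. The functions $u_n$ are uniformly bounded by \eqref{Tbound}. By interior estimates, $u_n\to U$ in $C^2_{\rm loc}(\R^N\setminus\{\tau\})$. The quotients $\phi_n/t_n$ and $f_n/t_n$ are locally bounded away from $\tau$. By Lemma \ref{lem lin}, we may assume that $\phi_n/t_n\to w$ locally uniformly there, and
\[-\mcl w=\bar d_3U^{p^*}\log U+\bar c\cdot W\qquad\text{weakly in }\R^N\setminus\{\tau\}.\]
From \eqref{sand} and Proposition \ref{prop bar}(c),
\begin{equation}\label{sand2}
-C\jx^{-\delta}-\bar d_1\Gamma^+-C\bar d_2\le w\le C\jx^{-\delta}-\max\{\bar d_1\Gamma^-,C^{-1}\bar d_2\}.
\end{equation}
Hence Lemma \ref{lem solv} applies with $\mathfrak m\in[m_-\bar d_1,m_+\bar d_1]$ and $\mathfrak h\in[C^{-1}\bar d_2,C\bar d_2]$. Together with \eqref{J} and parity, it gives
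\begin{equation}\label{cbar}
\bar c_j=\gamma_1\mathfrak mZ_j(\tau)-(\gamma_2\mathfrak h+\gamma_3\bar d_3)\delta_{j0}.
\end{equation}
If $\bar d\ne0$, then $t_n/\eta_n$ has a finite positive limit, and \eqref{cbar} is equivalent to \eqref{mult}.

\emph{Step 3: $\bar d\ne0$.} Suppose that $\bar d=0$. Then $\bar c=0$ by \eqref{cbar}, and $|w|\le C\jx^{-\delta}$ by \eqref{sand2}. Lemmas \ref{lem solv} and \ref{lem nondeg} show that $w$ is a combination of the $Z_j$. On $B_{2\tau_0}$, the hole included, we have $|\phi_n|\le t_n+C\min\{\Psi_n^+,1\}$. By Proposition \ref{prop bar}(d), the integral of the last term is $O(\rho_n^\nu)=o(t_n)$. So $\Pi\phi_n=0$ implies $\Pi w=0$, and therefore $w=0$. It follows that $h_n/t_n\to0$ almost everywhere, and Lemma \ref{lem T}(b) gives $\sup v_n=o(t_n)$. Inserting \eqref{sand} into the definition of $t_n$, we reach the contradiction $t_n=o(t_n)$.
\end{proof}

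\section{Reduction process}\label{sec red}
\subsection{Reformulation of the problem}
Let $E=L^1(\R^N,e^{-|x|}dx)$. We use such a weak norm because the effect of a small hole is not uniformly small. For $Q=U$, we define a map on $E\times\R^{N+1}$ by
\[\mck_{D,p}(\phi,c)=\big(T_D[g_p(Q+\phi)+c\cdot W]-Q,\ c+\Pi\phi\big).\]
Its fixed points correspond to the solutions $(U+\phi,c)$ of \eqref{proj}. For $Q=V_p$, extended by zero, we use the same formula on $E$, with $c$ and the second component omitted. In both cases we write $\xi$ for the variable, and $\mck_\infty$ for the map with $D=D_\infty$ and with the exponent of $Q$. Thus $\mck_\infty(0)=0$.

These maps are continuous by Lemma \ref{lem T}(a) and (b), and compact by \eqref{Tbound} and the H\"older estimates. For fixed $\Omega$, the map $\mck_{D_{\mu,\tau},p}(\xi)$ is also continuous and compact jointly in $\xi$ and $(\mu,\tau)\in\mathcal P$, as one sees by changing variables back to $\Omega$ and using the ABP estimate.

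\subsection{The index of the limit profile}
\begin{proposition}\label{prop index}
Let $Q=U$, or $Q=V_p$ with $p\notin\mcr$. If $\mcb$ is a sufficiently small closed ball centered at $0$, then $0$ is the only fixed point of $\mck_\infty$ in $\mcb$, and the Leray-Schauder degree $\deg(I-\mck_\infty,\mcb,0)$ is odd.
\end{proposition}
\begin{proof}
It is enough to show that the equation
\begin{equation}\label{borsuk}
(1+\vartheta)\xi=\mck_\infty(\xi)-\vartheta\mck_\infty(-\xi),\qquad\vartheta\in[0,1],
\end{equation}
has no nonzero solution near $0$. Indeed, \eqref{borsuk} then defines an admissible homotopy from $I-\mck_\infty$ to an odd map, whose degree is odd by Borsuk's theorem \cite{De}.

Suppose that $0\ne\xi_n=(\phi_n,c_n)\to0$ solve \eqref{borsuk} with $\vartheta_n\to\vartheta$. If $Q=V_p$, the terms involving $c_n$ and $\Pi$ are to be ignored. We have $\Pi\phi_n=0$ and
\[(1+\vartheta_n)\phi_n=v_n^+-\vartheta_nv_n^-,\qquad v_n^\pm:=T_{D_\infty}\big[g_p(Q\pm\phi_n)\pm c_n\cdot W\big]-Q.\]
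By Lemma \ref{lem T}(a),
\begin{equation}\label{vn}
|v_n^\pm|\le CT^+_{D_\infty}\big[\jx^{-2-\delta}(\min\{|\phi_n|,1\}+|c_n|)\big].
\end{equation}
Lemma \ref{lem T}(b) shows that $v_n^\pm\to0$ uniformly. Hence $t_n:=\sup|\phi_n|+|c_n|$ is positive and tends to zero. The functions $v_n^\pm$, and with them $\phi_n$, are bounded in a local H\"older norm, so $v_n^\pm\to0$ in $C^2_{\rm loc}(D_\infty)$. By \eqref{vn} and Lemma \ref{lem lin}, along a subsequence,
\[\frac{c_n}{t_n}\to\bar c,\qquad\frac{v_n^\pm}{t_n}\to w^\pm,\qquad\frac{\phi_n}{t_n}\to w=\frac{w^+-\vartheta w^-}{1+\vartheta},\]
and $-Lw^\pm=\pm(pQ^{p-1}w+\bar c\cdot W)$ weakly. Therefore $-\mcl w=\bar c\cdot W$ and $\Pi w=0$. By \eqref{vn}, $w$ vanishes on $\pa D_\infty$ and at infinity. Lemma \ref{lem solv} gives $\bar c=0$, and then Lemma \ref{lem nondeg} gives $w=0$. Dividing \eqref{vn} by $t_n$ and using Lemma \ref{lem T}(b) again, we obtain $t_n=o(t_n)$, which is absurd.
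\end{proof}

\subsection{Removal of the truncation}
\begin{lemma}\label{lem trunc}
Let $D\subset D_\infty$ be a smooth bounded domain and $u=T_Dg_p(u)$. If $\|u-Q\|_E$ and the distance from $p$ to the exponent of $Q$ are smaller than a constant independent of $D$, then $0<u\le\overline Q$ in $D$. In particular, $u$ is a classical solution of \eqref{main} in $D$.
\end{lemma}
\begin{proof}
Consider such solutions $u_n$, in domains $D_n$, for which both quantities tend to zero. By comparison and Lemma \ref{lem T},
\[0\le u_n\le T_{D_\infty}g_{p_n}(u_n)=Q+o(1)\qquad\text{uniformly in }\R^N.\]
Let $v=\frac32c_Q(r^{-\alpha}-r^{-\alpha-\delta})$. Fix $R$ so large that, for $r\ge R$ and large $n$, the function $v$ is convex and decreasing, $Q<v\le\overline Q$, and
\[-F(D^2v)=\tfrac32c_Qa\delta(\alpha+\delta)r^{-\alpha-\delta-2}\ge\overline Q^{\,p_n}.\]
This is possible because $\alpha p^*>\alpha+\delta+2$. For large $n$ we have $u_n\le\overline Q$ in $\overline B_R$ and $u_n\le v$ on $\pa B_R$. Comparison gives $u_n\le v$ outside $B_R$. Since $u_n\not\equiv0$, it is positive in $D_n$ by the strong maximum principle.
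\end{proof}

From now on, $\mcb$ is a ball as in Proposition \ref{prop index} whose radius is less than $\|Q\|_E$ and less than the constant in Lemma \ref{lem trunc}.

\section{Completion of the proofs}\label{sec comp}
\begin{proof}[Proof of Theorem \ref{thm1}]
Let $Q=U$. We have $\|g_p(u)-g_{p^*}(u)\|_*\le C(p-p^*)$ for all $u$. So \eqref{Ddom} and Lemma \ref{lem T}(a) and (c) give
\begin{equation}\label{close}
\sup_{\xi\in\mcb}\|\mck_{D_{\mu,\tau},p}(\xi)-\mck_\infty(\xi)\|\le C(\mu^\delta+\rho^\delta+p-p^*).
\end{equation}
The map $I-\mck_\infty$ is proper on $\mcb$ and vanishes only at $0$. Hence the fixed points $(\phi,c)\in\mcb$ of $\mck_{D_{\mu,\tau},p}$ tend to $0$ as $(\ep,p)\to(0,p^*)$, uniformly in $\Omega$ and in $(\mu,\tau)\in\mathcal P$. In particular none lies on $\pa\mcb$, and Proposition \ref{prop mult} applies to any sequence of them.

For such a sequence, \eqref{rate} gives $d_1>0$. If $\mu_n=K^{-1}\bar\mu_n$, then $d_2+d_3\le K^{-\nu}d_1$. If $\mu_n=K\bar\mu_n$, then $d_1\le K^{-\nu}(d_2+d_3)$. Recall that $Z_0>0$ on $\overline B_{\tau_0}$ and $\tau\cdot\nabla U(\tau)<0$ for $\tau\ne0$. We now fix $K$ with
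\[K^\nu>C_1^2\max_{\overline B_{\tau_0}}\,(Z_0+Z_0^{-1}).\]
Arguing by contradiction with \eqref{mult}, we find $\ep_0$ and $p_0$ such that, for $\ep<\ep_0$ and $p\in[p^*,p_0]$, every fixed point in $\mcb$ satisfies
\[c_0>0\ \text{ if }\mu=K^{-1}\bar\mu,\qquad c_0<0\ \text{ if }\mu=K\bar\mu,\qquad\sum_{j=1}^Nc_j\tau_j<0\ \text{ if }|\tau|=\tau_0.\]
Consequently the homotopy
\[\mathcal H_\vartheta(\xi,\mu,\tau)=\big(\xi-\mck_{D_{\mu,\tau},p}(\xi),\ \vartheta(\mu-\bar\mu,\tau)-(1-\vartheta)c\big),\qquad\xi=(\phi,c),\quad\vartheta\in[0,1],\]
has no zero on the boundary of $\mcb\times\mathcal P$. By \eqref{close}, we may further deform $\mathcal H_1$ linearly into the product map $(\xi-\mck_\infty(\xi),\mu-\bar\mu,\tau)$, whose degree is odd by Proposition \ref{prop index}. Thus $\mathcal H_0$ has a zero. At this zero $c=0$, and by Lemma \ref{lem trunc} the function $U+\phi$ solves \eqref{main} in $D_{\mu,\tau}$ and is bounded by $\overline Q$. Scaling back gives a solution in $\Omega$.

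Since $c=0$ and $d_1>0$, formula \eqref{mult} forces $\tau\to0$ as $(\ep,p)\to(0,p^*)$. The asserted convergence follows from $\|\phi\|_E\to0$ and interior estimates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The case $p=p^*$ is contained in Theorem \ref{thm1}. Let $p>p^*$, $p\notin\mcr$, $Q=V_p$ and $D=\ep^{-1}\Omega_0\setminus\overline B_1$. By Lemma \ref{lem T}(c) with $\tau=0$ and $\rho=0$, we have $\|\mck_{D,p}-\mck_\infty\|\le C\ep^\delta$ on $\mcb$. For small $\ep$ the degree of $I-\mck_{D,p}$ on $\mcb$ is therefore odd, and there is a fixed point $\phi\in\mcb$. By Lemma \ref{lem trunc}, $\ep^{-\kappa}(V_p+\phi)(x/\ep)$ is the desired solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) After a translation and a dilation, $\Omega=\R^N\setminus\overline O$ with $B_1\subset O\Subset B_M$ and $M>2$. Fix $p\in(p^*,p_0]$ and apply Theorem \ref{thm1} to $B_2\setminus\ep\overline O$. By \eqref{rate}, $\ep/\mu$ stays in a compact subset of $(0,\infty)$ as $\ep\to0$. So a subsequence of the solutions $U+\phi\le\overline Q$ converges to a nonnegative solution, with zero boundary values, in a dilated and translated copy of $\Omega$. The limit is not zero, because the radius of $\mcb$ is less than $\|U\|_E$. It is then positive, and comparison bounds it below by a multiple of $|x|^{-\alpha}$ near infinity.

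(b) Start with an annulus with a small hole. The proofs above produce a solution from a map with nonzero degree, namely $\mathcal H_0$ if $p=p^*$ and $I-\mck_{D,p}$ otherwise. Drill a channel of radius at most $t$ along a ray from the origin, so as to obtain a smooth domain diffeomorphic to a ball. Let $d(x)$ be the distance to the line containing the channel. Since $\Lambda<(N-2)\lambda$, we have $\mcm^+(D^2d^{-\delta'})\le0$ off that line for small $\delta'>0$. Using $(t/d)^{\delta'}$ as the barrier in the proof of Lemma \ref{lem T}(c), we see that the map changes uniformly by $O(t^{\delta'})$. Its degree remains nonzero for small $t$, and Lemma \ref{lem trunc} concludes the proof.
\end{proof}

\appendix
\section{Analysis of the radial equations}\label{sec ode}
\begin{proof}[Proof of Lemma \ref{lem shape}]
The equation forces $Q''<0$ wherever $Q'\ge0$. So $Q'$ has a single zero $r_1$ and is negative afterwards. On $(r_1,\infty)$ we use phase plane variables similar to those of \cite{MNP},
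\[X=-rQ'/Q,\qquad Y=r^2Q^{p-1},\qquad H=b(N-1)-Y/X.\]
The equation reads $r^2Q''/Q=XH/\sigma$, with $\sigma=a$ if $H>0$ and $\sigma=b$ otherwise. If a dot denotes $r\pa_r$, we obtain the locally Lipschitz autonomous system
\[\dot X=X(1+X-H/\sigma),\qquad\dot Y=(p-1)(\kappa-X)Y.\]
Our orbit starts from $X=0$ with $H<0$, and tends to $(\alpha,0)$ by \eqref{decay}. In particular it is neither periodic nor constant.

If $H\le0$, then $\dot X>0$. If $H>0$, then $\dot X=Y/a-X(\alpha-X)$. Thus $\dot X>0$ exactly above the parabola $Y=aX(\alpha-X)$. On the parabola, $X<\alpha$ and $\ddot X=\dot Y/a$. So a zero of $\dot X$ is a strict maximum of $X$ if $X>\kappa$, and a strict minimum if $X<\kappa$. The case $X=\kappa$ is a rest point and cannot occur.

Suppose that $\dot X$ has zeros. Since $X$ increases at first and tends to $\alpha>\kappa$, there is a first zero, which is a maximum with value $X_1>\kappa$, and a last zero, which is a minimum with value $X_2<\kappa$. The initial and final arcs of the orbit are graphs over $(0,X_1]$ and $[X_2,\alpha)$. They lie above the parabola and touch it only at $X_1$ and at $X_2$, respectively. Hence they cross over $(X_2,X_1)$, which is impossible for a nonperiodic orbit. We conclude that $\dot X>0$.

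Next,
\[\dot H+\frac Y{\sigma X}H=\frac YX(pX-1).\]
After multiplication by a positive integrating factor, $H$ therefore decreases while $pX<1$ and increases afterwards. It is negative at first and positive for large $r$. So it has exactly one zero $r_2$, and $\dot H(r_2)>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem nondeg}]
The coefficient of $w$ along a spherical harmonic of degree $l$ solves
\begin{equation}\label{mode}
(P\psi')'=\frac P{\sigma r^2}\big(\tilde\sigma e_l-pY\big)\psi,\qquad e_l=l(l+N-2),\quad Y=r^2Q^{p-1}.
\end{equation}
Near infinity this is an integrable perturbation of an Euler equation, whose exponents $q$ solve $q(q+\alpha)=be_l/a$. One of them, $-\alpha_l$, is at most $-\alpha$, and the other is nonnegative. So the solutions tending to zero are the multiples of a single solution $\psi_l\sim r^{-\alpha_l}$. Up to positive factors, $\psi_0=-Z_0$ and $\psi_1=-Q'$.

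Suppose that $l>k$ and $\psi_k>0$ on $[r',\infty)$. The Wronskian $\mathcal W=P(\psi_l'\psi_k-\psi_l\psi_k')$ tends to zero at infinity, and $\mathcal W'$ has the sign of $\psi_l\psi_k$. Integrating backwards, we find
\begin{equation}\label{sturm}
\psi_l>0,\quad\mathcal W<0\quad\text{and}\quad\mathcal W'>0\qquad\text{on }[r',\infty).
\end{equation}

Let $Q=U$ and $l\ge2$. Then \eqref{sturm} holds with $k=1$ for every $r'>0$. Near the origin it gives $(\psi_l/\psi_1)'\le-C^{-1}r^{-N-1}$, so $\psi_l\to\infty$ as $r\to0$. Since $w$ is bounded, only the degrees $0$ and $1$ occur in it. This is the first assertion.

For $Q=V_p$, we define
\[\mcr=\{p>p^*:\psi_l(1)=0\text{ for some }l\}.\]
Clearly $w=0$ if $p\notin\mcr$. The degrees $l=0,1$ do not contribute to $\mcr$, because $V_p'(1)>0$. By the maximum principle for \eqref{mode}, neither do those with $\lambda e_l>p\max Y$. To prove that $\mcr$ is finite in bounded intervals, we rescale $U$ and all $V_p$ so that $c_Q=1$, and we call $r_0(p)$ the inner radius of the rescaled $V_p$.

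\emph{The function $p\mapsto\psi_l(r_0(p))$ is real analytic on $(p^*,\infty)$.} For large $r$, the function $v=r^\alpha Q$ solves
\[v(r)=1-\frac1{a\alpha}\int_r^\infty\big(1-(r/t)^\alpha\big)\,t^{1-\alpha(p-1)}v(t)^p\,dt.\]
For large $R$, the right-hand side is a contraction on $\{\sup_{[R,\infty)}|v-1|\le\frac12\}$, uniformly for complex $p$ near any given point of $[p^*,\infty)$. Hence $Q$ depends analytically on $p$ in $[R,\infty)$. So does $\psi_l$, since $r^{\alpha_l}\psi_l$ solves a linear integral equation of the same type. Going backwards from $R$, the pair $(Q,\psi_l)$ solves three successive analytic systems. The transitions take place at the simple zeros $r_2$ of $H$ and $r_1$ of $Q'$, which are analytic in $p$ by the implicit function theorem. Near $r_0$ we have $Q'>0$, and we use $Q$ as the independent variable. The resulting system for $(r,Q',\psi_l,\psi_l')$ is continuous up to $Q=0$, and holomorphic in the unknowns and in $p$. Its solution at $Q=0$ is thus analytic in $p$, as claimed. The same argument shows that $\max Y$ is locally bounded in $p$, so locally only finitely many $l$ contribute to $\mcr$.

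\emph{The set $\mcr$ has no points near $p^*$.} For $Q=U$ we know that $\psi_2>0$, and that $\psi_2\to\infty$ and $X,Y\to0$ as $r\to0$. So there is $r'>0$ with
\[\psi_2>0\ \text{ on }[r',\infty),\qquad\psi_2'(r')<0,\qquad0<X(r')<\kappa,\qquad pY(r')<\lambda e_2.\]
By continuous dependence, these inequalities hold for $V_p$ when $p$ is close to $p^*$. Lemma \ref{lem shape} gives $-rQ'/Q<\kappa$ on $(r_0,r']$. Thus $Y$ is increasing there, and $pY<\lambda e_2$. By \eqref{mode}, $P\psi_2'$ stays negative as $r$ decreases from $r'$ to $r_0$. Hence $\psi_2>0$ on $[r_0,\infty)$, and by \eqref{sturm} the same is true of every $\psi_l$ with $l>2$.

In particular, none of the analytic functions $\psi_l(r_0(p))$ vanishes identically. It follows that $\mcr$ has finitely many points in each bounded interval.
\end{proof}

\end{document}
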